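\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\K}{Kiss}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title[Mirrors, systoles and kissing numbers]
{Mirrors, systoles and kissing numbers of hyperbolic manifolds}
\author{Claude}
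\date{Autonomous unpublished manuscript}

\begin{abstract}
We use fixed points of isometries to lower the exponents in the known upper
bounds for the systole and the kissing number of a closed hyperbolic
$n$-manifold $M$. One reflection suffices when $n\ge4$. With $n-2$ perpendicular
mirrors we obtain $\sys(M)\le\frac{8}{n^2-n+2}\log\vol(M)+C$ and
$\K(M)\le C\vol(M)^{1+4/n}$. This applies to every regular cover, congruence or
not, of the standard arithmetic orbifolds, and shows that among these covers the
congruence ones have optimal systole growth up to a factor $1+2/n$. We also
construct non-arithmetic manifolds which show that the order $1/n$ in the kissing
exponent is correct.
\end{abstract}

\maketitle

\section{Introduction}

For a hyperbolic $n$-manifold $M$ of finite volume, the \emph{systole} $\sys(M)$
is the least length of a closed geodesic, and the \emph{kissing number} $\K(M)$
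counts the oriented closed geodesics of that length. A central problem is to
decide how fast these invariants can grow with the volume.

Two general upper bounds are known for closed manifolds. Balls of radius
$\sys(M)/2$ are embedded, and therefore
\begin{equation}\label{eq:ball}
\sys(M)\le\frac{2}{n-1}\log\vol(M)+C_n .
\end{equation}
Fortier Bourque and Petri \cite{FBP}, extending work of Parlier \cite{Par} on
surfaces, bounded the kissing number in terms of the volume and the systole.
Using \eqref{eq:ball}, they deduced
\begin{equation}\label{eq:quadratic}
\K(M)\le C_n\frac{\vol(M)^2}{\log(1+\vol(M))}.
\end{equation}

The lower bounds to be compared with these come from congruence subgroups. For
surfaces, Buser and Sarnak \cite{BS} reached systole $\frac43\log\vol-C$, and
Schmutz \cite{S97} reached kissing number $\vol^{4/3-\varepsilon}$. Murillo
\cite{Mur} proved that the principal congruence covers of prime level of an
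arithmetic spin group of the first type satisfy
\begin{equation}\label{eq:murillo}
\sys(M)\ge\left(\frac{8}{n(n+1)}-o(1)\right)\log\vol(M).
\end{equation}
D\'oria and Murillo \cite{DM} obtained the kissing exponent $\frac{31}{27}$ in
dimension $3$. D\'oria, Freire and Murillo \cite{DFM} raised it to $\frac43$, and
obtained $1+\frac1{3n(n+1)}$ for $n\ge4$.

The gap widens with the dimension: about $2/n$ against $8/n^2$ for the systole,
and $2$ against nearly $1$ for the kissing exponent. All the examples above are
regular covers of arithmetic orbifolds, and it is natural to ask whether other
regular covers do much better. These lattices also have non-congruence normal
subgroups \cite{Mil}, for which the arithmetic of traces gives no information.
As far as we know, \eqref{eq:ball} and \eqref{eq:quadratic} were the best bounds
available for them. We answer the question by means of an inequality that
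involves no arithmetic.

A \emph{fixed submanifold} of $M$ is a connected component of the common fixed
set of a group of isometries of $M$. The trivial group is allowed.

\begin{theorem}\label{thm:main}
Let $M$ be a closed hyperbolic $n$-manifold, and let
$M=\Sigma_0\supset\Sigma_1\supset\dots\supset\Sigma_k$ be fixed submanifolds of
dimensions $n=d_0>d_1>\dots>d_k\ge1$. Put
\[ w=\sum_{j=0}^{k-1}(d_j-1)+2(d_k-1). \]
Then, for a constant $C_n$ depending only on $n$,
\[ \sys(M)\le\frac4w\log\vol(M)+C_n
\quad\text{and}\quad
\K(M)\le C_n\frac{\vol(M)^{1+\frac{2(n-1)}{w}}}{\log(1+\vol(M))}. \]
\end{theorem}

For $k=0$ these are \eqref{eq:ball} and \eqref{eq:quadratic}. Both improve as
soon as a nontrivial isometry fixes a submanifold of dimension greater than
$(n+1)/2$. For instance, the double of a compact hyperbolic manifold with totally
geodesic boundary has $w=3n-5$. Its kissing exponent is then at most
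$\frac{5n-7}{3n-5}$, which equals $\frac{13}7$ for $n=4$ and tends to $\frac53$.

We say that $M$ has \emph{$k$ perpendicular mirrors} if it has $k$ isometries
with a common fixed point, at which their differentials are reflections in
pairwise orthogonal hyperplanes. The next statement allows cusps.

\begin{theorem}\label{thm:mirrors}
Let $n\ge3$, and let $M$ be a finite volume hyperbolic $n$-manifold with $n-2$
perpendicular mirrors. Then
\[ \sys(M)\le\frac{8}{n^2-n+2}\log\vol(M)+C_n. \]
If $M$ is closed, then also
\[ \K(M)\le C_n\frac{\vol(M)^{1+\frac{4(n-1)}{n^2-n+2}}}{\log(1+\vol(M))}. \]
\end{theorem}

The hypothesis holds for $M=\Gamma\backslash\HH^n$ whenever $\Gamma$ is normal in
a lattice containing the reflections in $n-2$ pairwise orthogonal hyperplanes
through a point. Every commensurability class of arithmetic lattices of the first
type contains such a lattice. Indeed, the defining form $f$ can be taken diagonal
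with integral coefficients, and then the group $\Lambda_f$ of all integral
automorphisms of $f$ preserving $\HH^n$ contains the coordinate reflections. The
groups in \eqref{eq:murillo} are normal in $\Lambda_f$, so we obtain the
following.

\begin{corollary}\label{cor:regular}
Let $n\ge 3$. As $M$ runs over all manifolds that are finite regular covers of
$\Lambda_f\backslash\HH^n$, congruence or not,
\[ \frac{8}{n^2+n}\le\limsup_{\vol(M)\to\infty}\frac{\sys(M)}{\log\vol(M)}
\le\frac{8}{n^2-n+2}. \]
\end{corollary}

The ratio of the two sides is less than $1+2/n$. Moreover, if $\Lambda_f$ is
cocompact, all these covers satisfy $\K(M)\le C_n\vol(M)^{1+4/n}$, and for
$n\ge12$ they cannot reach Schmutz's exponent $\frac43$. Our last theorem shows
that the term $4/n$ has the right order for manifolds with mirrors, even among
non-arithmetic ones.

\begin{theorem}\label{thm:hybrids}
For every $n\ge3$ there are $c_n>0$ and a sequence $\{N_i\}$ of closed
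non-arithmetic hyperbolic $n$-manifolds with $n-1$ perpendicular mirrors, such
that $\vol(N_i)\to\infty$ and
\[ \K(N_i)\ge c_n\frac{\vol(N_i)^{1+\frac{2(n-2)}{n(n+1)}}}{\log\vol(N_i)}. \]
\end{theorem}

Thus, if $K^{\rm mir}_n(v)$ is the largest kissing number of a closed hyperbolic
$n$-manifold of volume at most $v$ with $n-2$ perpendicular mirrors, then
\begin{equation}\label{eq:twosided}
1+\frac{2(n-2)}{n^2+n}\le\limsup_{v\to\infty}\frac{\log K_n^{\rm mir}(v)}{\log v}
\le1+\frac{4(n-1)}{n^2-n+2}.
\end{equation}

\begin{remark}
The manifolds $N_i$ also attain the constant in \eqref{eq:murillo} (see Corollary
\ref{cor:final}).
\end{remark}

\begin{remark}
We do not settle the problem for arbitrary manifolds. Our method improves neither
\eqref{eq:ball} nor \eqref{eq:quadratic} in the absence of fixed points, or in
dimensions $2$ and $3$. In \eqref{eq:twosided}, the coefficient of $1/n$ is only
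located between $2$ and $4$.
\end{remark}

The upper bounds start from the fact that a fixed submanifold has an embedded
tube of radius $\sys(M)/4$. Fine and Premoselli \cite[Section 2]{FP} observed
this in codimensions one and two, and combined the two tubes with
\eqref{eq:murillo} to bound the volume of a branching locus from above. Collars
of mirrors also appear in the work of Douba and Vargas Pallete \cite{DV}. We use
the tubes in the opposite direction. The smallest member of a chain contains a
large ball, and each step up the chain multiplies the volume by a further
exponential factor. This is done in Section \ref{sec:geometry}, where we also
treat mirrors that approach each other in a cusp and so have no collar.

For Theorem \ref{thm:hybrids} we borrow from \cite{S97,DM,DFM} the idea of
choosing the level of a congruence subgroup according to a trace of high
multiplicity, and from \cite{Mur} the use of the scalar part in a Clifford
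algebra. Our multiplicities come from pairs of reflections, which are counted in
Section \ref{sec:spin}. In Section \ref{sec:congruence} we glue two congruence
manifolds as Gromov and Piatetski-Shapiro \cite{GPS} do. Because the gluing is
along a mirror, it creates no shorter geodesics. The theorems are proved in
Section \ref{sec:proofs}.

\section{Hyperbolic geometry}\label{sec:geometry}

\subsection{Hyperbolic manifolds}
A hyperbolic manifold is a quotient $M=\Gamma\backslash\HH^n$ by a discrete
torsion-free subgroup of $\Isom(\HH^n)$. It need not be orientable. If $M$ is
closed, every nontrivial element of $\Gamma$ moves every point by at least
$\sys(M)$. The constants implicit in $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ depend
only on $n$. By the Kazhdan--Margulis theorem, $\vol(M)\gg1$.

We will use the following two results. The first is
\cite[Theorem 1.1 and Section 2]{FBP}.

\begin{theorem}[\textbf{Fortier Bourque--Petri}]\label{thm:FBP}
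Every closed hyperbolic $n$-manifold satisfies
\[ \K(M)\ll\vol(M)\frac{e^{(n-1)\sys(M)/2}}{\sys(M)}. \]
If $\sys(M)\le2$, then $\K(M)\ll\vol(M)$.
\end{theorem}

The second is \cite[Theorem 1.2]{FaP}, together with the bound of Schmutz
\cite{S94} in genus zero.

\begin{theorem}[\textbf{Fanoni--Parlier, Schmutz}]\label{thm:surfaces}
An orientable hyperbolic surface of finite area and genus $g$ has systole at most
$2\log g+8$ if $g\ge1$, and at most $4\arccosh3<8$ if $g=0$.
\end{theorem}

\subsection{Tubes around fixed submanifolds}
A fixed submanifold $\Sigma$ is properly embedded and totally geodesic. Its
\emph{lifts} are the connected components of its preimage in $\HH^n$. They form a
locally finite family of disjoint totally geodesic subspaces.

\begin{lemma}\label{lem:lifts}
If $M$ is closed, any two distinct lifts of a fixed submanifold are at distance
at least $\sys(M)/2$.
\end{lemma}

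\begin{proof}
Let $\Sigma$ be a component of the fixed set of $F<\Isom(M)$, and let $H$ be a
lift. Each $g\in F$ has a lift $g_H\in\Isom(\HH^n)$ fixing $H$ pointwise. The
common fixed set of the $g_H$ is connected, contains $H$, and projects into the
fixed set of $F$. Hence it equals $H$.

Let $x$ be a point of another lift $H'$. As $x\notin H$, some $g_H$ moves $x$.
Both $g_H$ and $g_{H'}$ cover $g$, so $\gamma=g_Hg_{H'}^{-1}$ belongs to
$\Gamma$. It is nontrivial, because $\gamma x=g_Hx\ne x$. Therefore
\[ \sys(M)\le d(x,\gamma x)=d(x,g_Hx)\le2\,d(x,H).\qedhere \]
\end{proof}

\begin{proposition}\label{prop:tube}
Let $M$ be closed, with $L=\sys(M)\ge1$. If $\Sigma\subset\Sigma'$ are fixed
submanifolds of dimensions $1\le d<d'$, then
\[ \vol(\Sigma')\gg e^{(d'-1)L/4}\vol(\Sigma). \]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lifts}, the open $L/4$-neighbourhoods of the lifts of $\Sigma$
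are disjoint. So the normal exponential map of $\Sigma$ is injective on vectors
of length less than $L/4$. It sends the normal vectors that are tangent to
$\Sigma'$ into $\Sigma'$. Computing in Fermi coordinates we get
\[ \vol(\Sigma')\ge\vol(\Sigma)\,\vol(\mathbb S^{d'-d-1})
\int_0^{L/4}(\cosh t)^{d}(\sinh t)^{d'-d-1}\,dt, \]
where $\vol(\mathbb S^0)=2$. For $L\ge1$ the integral is $\gg e^{(d'-1)L/4}$.
\end{proof}

\subsection{Mirrors in manifolds with cusps}
If $M$ is not compact, two lifts of a mirror can share a point at infinity, and
Lemma \ref{lem:lifts} fails. However, a collar still exists over at least half of
the mirror.

\begin{proposition}\label{prop:cusps}
Let $M$ be a finite volume hyperbolic manifold of dimension $m\ge3$, with
$\sys(M)\ge L\ge9$. Let $\Sigma$ be a component of codimension one of the fixed
set of an isometry $r$. Then $\Sigma$ has finite volume, and
\[ \vol(M)\ge\vol(\Sigma)\int_0^{L/4}(\cosh t)^{m-1}\,dt. \]
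\end{proposition}

\begin{proof}
For each lift $H$ of $\Sigma$, the reflection $\rho_H$ in $H$ covers $r$. Hence
$\rho_H$ permutes the lifts, and $\rho_H\rho_{H'}\in\Gamma$ for any lifts $H,H'$.
Two distinct lifts either are \emph{tangent}, meaning that they share exactly one
point at infinity, or have disjoint closures. In the second case
$\rho_H\rho_{H'}$ is loxodromic of translation length $2d(H,H')$, and so
\begin{equation}\label{eq:far}
d(H,H')\ge L/2.
\end{equation}

Fix a lift $H$, and let $\xi$ be a point where another lift is tangent to it. Use
the upper half-space model with $\xi=\infty$ and height coordinate $y$. The lifts
through $\xi$ are parallel vertical hyperplanes. Let $a>0$ be the least Euclidean
distance from $H$ to another one, say $H'$. A point $x\in H$ at height $y$
satisfies $\sinh d(x,H')=a/y$. Consider the horoballs of $H$
\[ B_\xi=\{y>a/4\}\supset B'_\xi=\{y>a/2\}. \]

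We claim that the horoballs $B_\xi\subset H$ are pairwise disjoint. Otherwise,
some $x\in H$ is within distance $\arcsinh4$ of two lifts $H'$ and $H''$ that are
tangent to $H$ at different points. Replacing $H''$ by $\rho_HH''$ if necessary,
we may assume that they lie on opposite sides of $H$. Their closures are then
disjoint, and \eqref{eq:far} gives $L\le4\arcsinh4<9$, a contradiction.

The stabilizer of $H$ in $\Gamma$ permutes these horoballs, and the stabilizer of
$B_\xi$ preserves $y$. The volume element of $H$ is $y^{-(m-1)}$ times the
Euclidean one. So, modulo its stabilizer, $B_\xi\setminus B'_\xi$ has
$2^{m-2}-1\ge1$ times the volume of $B'_\xi$. Let $X\subset\Sigma$ be the
complement of the images of all the $B'_\xi$. By the claim, $X$ contains the
images of the sets $B_\xi\setminus B'_\xi$, and it follows that
$\vol(X)\ge\frac12\vol(\Sigma)$.

Finally, we show that the normal segments of length less than $L/4$ issuing from
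$X$ are disjoint. It suffices to compare segments in $\HH^m$ issuing from two
distinct lifts. If the lifts are not tangent, this follows from \eqref{eq:far}.
If they are tangent, place them as vertical hyperplanes at Euclidean distance
$b$. On both, the points lying over $X$ have height at most $b/2$. The normal
geodesic at such a point is a Euclidean half-circle of radius at most $b/2$
centred on the hyperplane, so it never reaches the vertical hyperplane halfway
between the two. Hence the segments are disjoint, and
\[ \vol(M)\ge2\vol(X)\int_0^{L/4}(\cosh t)^{m-1}\,dt.\qedhere \]
\end{proof}

\section{Spin groups and pairs of reflections}\label{sec:spin}

This section and the next are needed only for Theorem \ref{thm:hybrids}. Let
$n\ge3$, let $\OO=\Z[\sqrt2]$, and let $\sigma$ be the nontrivial automorphism of
$\Q(\sqrt2)$. For $a\in\{1,17\}$ consider the form
\[ f_a=-\sqrt2\,x_0^2+x_1^2+\dots+x_{n-1}^2+a\,x_n^2 \]
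on $\R^{n+1}$, with standard basis $e_0,\dots,e_n$ and associated bilinear form
$\langle\cdot,\cdot\rangle$. The conjugate form $f_a^\sigma$ is positive
definite. We identify $\HH^n$ with the sheet of $\{f_a=-1\}$ containing
$o=2^{-1/4}e_0$.

\subsection{The scalar part}
We recall some standard facts, following \cite{Mur}. The Clifford algebra of
$f_a$ is generated by $\R^{n+1}$ subject to $xy+yx=2\langle x,y\rangle$. It has a
basis of ordered monomials $e_I$, for $I\subset\{0,\dots,n\}$, and an
anti-automorphism $s\mapsto s^*$ fixing the vectors. The group
\[ \Spin(f_a)=\{s\text{ even}\mid ss^*=1,\ s\,\R^{n+1}s^*=\R^{n+1}\} \]
acts on $\HH^n$ by $x\mapsto sxs^*$, and is a double cover of $\Isom^+(\HH^n)$
with kernel $\{\pm1\}$. Let $\mathcal C_a$ be the $\OO$-span of the even
monomials. Then $\Delta_a=\Spin(f_a)\cap\mathcal C_a$ is a cocompact arithmetic
lattice, and it preserves $\OO^{n+1}$.

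Let $\tau(s)$ be the coefficient of $1$ in $s=\sum s_Ie_I$. It is the normalized
trace of left multiplication by $s$, so it is invariant under conjugation. Also
$\tau(s^*)=\tau(s)$. We write $\ell(s)$ for the translation length of $s$.

\begin{lemma}\label{lem:scalar}
If $s\in\Delta_a$ and $s\ne\pm1$, then $|\tau(s)|\le\cosh(\ell(s)/2)$ and
$|\tau(s)^\sigma|<1$.
\end{lemma}

\begin{proof}
By cocompactness, $s$ is not parabolic. In a suitable orthonormal basis
$\{\epsilon_i\}$ it is, up to sign, a product of factors
$\cos\theta+\sin\theta\,\epsilon_i\epsilon_j$ and at most one factor
$\cosh\frac{\ell(s)}2+\sinh\frac{\ell(s)}2\,\epsilon_0\epsilon_1$, on disjoint
pairs of indices. This gives the first inequality. For the second, apply $\sigma$
to the equation $\tau(ss^*)=1$ to obtain
\[ \sum_I(s_I^\sigma)^2\prod_{i\in I}f_a^\sigma(e_i)=1. \]
All terms are nonnegative, and some term with $I\ne\emptyset$ is positive.
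\end{proof}

\subsection{Unit vectors with a given inner product}
We call $\beta\in\OO$ \emph{admissible} if $\beta\ge2$ and
$1/\sqrt2\le|\beta^\sigma|\le1$. An admissible $\beta$ is not a unit, and
$|\beta\beta^\sigma|\asymp\beta$. In this subsection we work with $f_1$, and
$|\cdot|$ denotes the Euclidean norm on $\R^{n+1}$.

\begin{proposition}\label{prop:pairs}
There are arbitrarily large admissible $\beta$ with the following property. For
some $v\in\OO^{n+1}$ with $f_1(v)=1$ and $|v|\ll1$, there are $\gg\beta^{n-2}$
vectors $u\in\OO^{n+1}$ such that
\[ f_1(u)=1,\qquad\langle v,u\rangle=\beta,\qquad|u|\ll\beta. \]
\end{proposition}

\begin{proof}
Let $\Lambda$ be the image of $\Delta_1$ in $\SO(f_1)$. In the compact group
$\SO(f_1^\sigma)$, fix an open neighbourhood $U$ of the identity such that, for
all $g_1,g_2,g_3\in U$, the $f_1^\sigma$-inner product of $g_1e_1$ and
$g_2g_3e_1$ is at least $1/\sqrt2$. Put
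$\Lambda_U=\{\lambda\in\Lambda\mid\lambda^\sigma\in U\}$. The closure of
$\Lambda^\sigma$ is compact, so finitely many left translates of $\Lambda_U$
cover $\Lambda$.

The set $\Lambda_Ue_1$ spans $\R^{n+1}$. If not, $\Lambda e_1$ would lie in a
finite union of linear hyperplanes, and by the Borel density theorem so would the
quadric $\{f_1=1\}$. Fix a basis $v_0,\dots,v_n$ in $\Lambda_Ue_1$, and consider
the norm on matrices
\[ \|\lambda\|=\max_{i,j}|\langle v_j,\lambda v_i\rangle|. \]
For $\lambda\in\Lambda$ we have $\|\lambda\|\asymp e^{d(o,\lambda o)}$. Since
$\Lambda$ is cocompact, it has $\asymp T^{n-1}$ elements of norm at most $T$ when
$T$ is large, and the same holds for $\Lambda_U$. Hence, for a small fixed
$\delta>0$, there are $\gg T^{n-1}$ elements $\lambda\in\Lambda_U$ with
$\delta T\le\|\lambda\|\le T$.

For each of them, $\|\lambda\|$ is an admissible element of $\OO$, by the choice
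of $U$ and the Cauchy--Schwarz inequality. There are $O(T)$ admissible numbers up
to $T$. So there are an admissible $\beta\asymp T$, indices $i,j$ and a sign such
that
\[ \pm\langle v_j,\lambda v_i\rangle=\|\lambda\|=\beta \]
for $\gg T^{n-2}$ elements $\lambda$. Put $v=v_j$. The vectors $u=\pm\lambda v_i$
have the required properties.

It remains to see that each $u$ comes from $O(1)$ elements $\lambda$. We have
$|u|\asymp T$ and $f_1(u)=1$, so the hyperplane $H_u=u^\perp\cap\HH^n$ is at
distance $\log T+O(1)$ from $o$. Let $z_0$ and $z$ be the projections of $o$ and
$\lambda o$ to $H_u$. Then $d(\lambda o,z)=d(o,H_{v_i})=O(1)$, so
$d(o,z)\le\log T+O(1)$. The identity
\[ \cosh d(o,z)=\cosh d(o,z_0)\cosh d(z_0,z) \]
now gives $d(z_0,z)=O(1)$. Thus $\lambda o$ lies in a ball of bounded radius
determined by $u$, which leaves $O(1)$ choices for $\lambda$.
\end{proof}

\section{Congruence subgroups, hybrids and their shortest geodesics}
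\label{sec:congruence}

For admissible $\beta$, consider the normal subgroup
\[ \Gamma_a(\beta)=\{s\in\Delta_a\mid s-1\in2\beta\,\mathcal C_a\} \]
of $\Delta_a$. It does not contain $-1$, because $\beta$ is not a unit, and we
identify it with its image in $\Isom(\HH^n)$. We set
\[ M_a=\Gamma_a(\beta)\backslash\HH^n,\qquad L=4\arccosh\beta,\qquad
D=\frac{n(n+1)}2. \]

The index of $\Gamma_a(\beta)$ is given by a standard computation. By strong
approximation \cite[Theorem 7.12]{PR}, it is a product of local indices, one for
each prime power $\mathfrak p^e$ exactly dividing $2\beta$. Let $q$ be the norm
of $\mathfrak p$. If $\mathfrak p\nmid34$, the spin group has good reduction, and
the orders of the finite spin groups show that the local index is
$q^{eD}(1+O(q^{-2}))$. At each of the finitely many other primes it is
$\asymp q^{eD}$, as for any compact $\mathfrak p$-adic linear Lie group of
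dimension $D$. Therefore
\begin{equation}\label{eq:volume}
\vol(M_a)\asymp[\Delta_a:\Gamma_a(\beta)]\asymp\beta^{D}.
\end{equation}

\begin{proposition}\label{prop:systole}
The quotient $M_a$ is a closed manifold, and $\sys(M_a)\ge L$.
\end{proposition}

\begin{proof}
Let $s=1+2\beta t$ be a nontrivial element of $\Gamma_a(\beta)$, and put
$x=\tau(tt^*)\in\OO$. Taking scalar parts in $ss^*=1$ gives $\tau(t)=-\beta x$,
that is,
\[ \tau(s)=1-2\beta^2x. \]
By Lemma \ref{lem:scalar}, $0<x^\sigma<(\beta^\sigma)^{-2}\le2$.

We claim that $|x|\ge1$. Suppose that $|x|<1$, and write $x=b+c\sqrt2$ with
$b,c\in\Z$. From $-1<x+x^\sigma<3$ and $|x-x^\sigma|<3$ we get $b\in\{0,1\}$ and
$|c|\le1$. So $x=0$ or $x=1-\sqrt2$, and neither has its conjugate in $(0,2)$.
This proves the claim. Using Lemma \ref{lem:scalar} again,
\[ \cosh(\ell(s)/2)\ge|\tau(s)|\ge2\beta^2-1=\cosh(L/2). \]
In particular $\Gamma_a(\beta)$ is torsion-free.
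\end{proof}

For $1\le i\le n$, the reflection $x_i\mapsto-x_i$ extends to an automorphism of
the Clifford algebra preserving $\Gamma_a(\beta)$, so it induces an isometry
$r_i$ of $M_a$. These isometries fix the image $p$ of $o$. Let
$\Sigma_a\subset M_a$ be the component through $p$ of the fixed set of $r_n$. It
is the image of $H=\HH^n\cap\{x_n=0\}$.

\begin{lemma}\label{lem:same}
The hypersurfaces $\Sigma_1$ and $\Sigma_{17}$ are two-sided, and the identity of
$H$ induces an isometry between them.
\end{lemma}

\begin{proof}
If $s\in\Gamma_a(\beta)$ preserves $H$, then $se_ns^*=\pm e_n$. The sign is
positive, since $se_ns^*\equiv e_n$ modulo $2\beta$ and $\beta$ is not a unit. So
$s$ preserves the sides of $H$ and commutes with $e_n$. An even element commutes
with $e_n$ exactly when none of its monomials involves $e_n$. Hence the
stabilizer of $H$ is the congruence subgroup of level $2\beta$ for the form
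$-\sqrt2x_0^2+x_1^2+\dots+x_{n-1}^2$, which does not depend on $a$.
\end{proof}

\begin{proposition}\label{prop:many}
Let $\beta$ be as in Proposition \ref{prop:pairs} and large enough. Then
$M_1\setminus\Sigma_1$ contains $\gg\beta^{D+n-2}/\log\beta$ oriented closed
geodesics of length $L$.
\end{proposition}

\begin{proof}
Let $v,u$ be as in Proposition \ref{prop:pairs}. The element $vu\in\Delta_1$ acts
as the product of the reflections in two hyperplanes at distance
$\arccosh\beta$. From $uv=2\beta-vu$ we get
\[ s_u:=-(vu)^2=1-2\beta\,vu. \]
Hence $s_u\in\Gamma_1(\beta)$ and $\ell(s_u)=L$. Different vectors $u$ give
different elements $s_u$. The axis of $s_u$ passes through the point
$\pm(u-\beta v)/\sqrt{\beta^2-1}$, which has bounded Euclidean norm, and is
therefore within a bounded distance $R$ of $o$.

Let $\Lambda$ again be the image of $\Delta_1$, and let
$G=\Lambda/\Gamma_1(\beta)$. This group acts on $M_1$, and $|G|\asymp\beta^D$. To
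a coset $[\lambda]\in G$ and a vector $u$ we associate the conjugacy class of
$\lambda s_u\lambda^{-1}$ in $\Gamma_1(\beta)$. Suppose that this is the class of
$\gamma$, and fix a segment of length $L$ on the axis of $\gamma$. We can choose
$\lambda$ in its coset so that $\lambda s_u\lambda^{-1}=\gamma$ and, after
multiplying by a power of $\gamma$, so that $\lambda o$ is within distance $R$ of
the segment. There are $O(L)$ such $\lambda$, and each determines $u$. Thus $M_1$
has
\[ \gg|G|\,\beta^{n-2}/L\asymp\beta^{D+n-2}/\log\beta \]
oriented closed geodesics of length $L$.

We now show that at least half of each $G$-orbit of such geodesics avoids
$\Sigma_1$. A closed geodesic $c$ of length $L$ is covered by $O(L)$ unit balls,
and $\Sigma_1$ is covered by $O(\vol\Sigma_1)$ unit balls. Given two unit balls
of $M_1$, only $O(1)$ elements of $G$ move the first so that it meets the second.
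So $gc$ meets $\Sigma_1$ for $O(L\vol\Sigma_1)$ elements $g\in G$. By Proposition
\ref{prop:tube},
\[ L\vol(\Sigma_1)\ll Le^{-(n-1)L/4}\,|G|, \]
and the proportion of such $g$ is less than $\frac12$ when $\beta$ is large.
\end{proof}

Cut $M_a$ along $\Sigma_a$. This gives a compact manifold $P_a$ whose totally
geodesic boundary consists of two copies $\Sigma_a^+$ and $\Sigma_a^-$ of
$\Sigma_a$. Using Lemma \ref{lem:same}, glue $\Sigma_1^+$ to $\Sigma_{17}^-$ and
$\Sigma_1^-$ to $\Sigma_{17}^+$. The resulting space $W$ has at most two
components. Each is a closed hyperbolic manifold containing a component of $P_1$
and a component of $P_{17}$.

\begin{proposition}\label{prop:hybrid}
Every component $N$ of $W$ is non-arithmetic, has $n-1$ perpendicular mirrors,
and satisfies $\sys(N)\ge L$.
\end{proposition}

\begin{proof}
The isometries $r_1,\dots,r_{n-1}$ preserve each side of $\Sigma_a$ and commute
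with the gluing. So they act on $W$ and fix both copies of $p$. At least one of
these copies lies in $N$, and this gives the mirrors.

Let $c$ be a closed geodesic of $N$. If it does not cross the gluing
hypersurfaces, it lies in one of the $P_a$, and has length at least $L$ by
Proposition \ref{prop:systole}. Otherwise they cut it into at least two arcs,
lying alternately in $P_1$ and $P_{17}$. Each arc lifts to a segment joining two
lifts of $\Sigma_a$. These lifts are distinct, since a geodesic crosses a
hyperplane at most once. By Lemma \ref{lem:lifts} each arc has length at least
$L/2$, so $c$ has length at least $L$.

By Gromov and Piatetski-Shapiro \cite[0.2, 1.6, 1.7 and 2.6]{GPS}, a closed
manifold glued along totally geodesic boundaries from pieces of two
incommensurable arithmetic manifolds is non-arithmetic, and the lattices of two
forms are commensurable only if the forms are similar. So it suffices to check
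that $f_1$ and $f_{17}$ are not similar over $\Q(\sqrt2)$ (compare
\cite[Section 4]{GL}).

If $n$ is odd, the discriminant modulo squares is a similarity invariant, and
$17$ is not a square in $\Q(\sqrt2)$. If $n$ is even, embed $\Q(\sqrt2)$ in
$\Q_{17}$ with $\sqrt2\equiv6\pmod{17}$. In $\Q_{17}$ the number $-1$ is a square
and $\sqrt2$ is not. The anisotropic part of $f_1$ is then
$\langle-\sqrt2\rangle$, while that of $f_{17}$ is $\langle1,-\sqrt2,17\rangle$.
The dimensions differ, so the forms are not similar.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L=\sys(M)$. If $L\le2$, both inequalities follow from $\vol(M)\gg1$ and
Theorem \ref{thm:FBP}. Suppose that $L>2$.

The closed geodesics of $\Sigma_k$ are closed geodesics of $M$, so $\Sigma_k$
contains an embedded $d_k$-dimensional open ball of radius $L/2$. Hence
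\[ \vol(\Sigma_k)\gg e^{(d_k-1)L/2}. \]
By Proposition \ref{prop:tube}, for $0\le j<k$ we have
\[ \vol(\Sigma_j)\gg e^{(d_j-1)L/4}\vol(\Sigma_{j+1}). \]
Multiplying these inequalities gives $\vol(M)\gg e^{wL/4}$, which is the bound on
the systole.

In particular, $L\le L':=\frac4w\log(1+\vol(M))+C$ for some $C\ge0$ depending
only on $n$. The function $e^{(n-1)x/2}/x$ is increasing for $x\ge2$. So Theorem
\ref{thm:FBP} gives
\[ \K(M)\ll\vol(M)\frac{e^{(n-1)L'/2}}{L'}
\ll\frac{\vol(M)^{1+\frac{2(n-1)}w}}{\log(1+\vol(M))}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mirrors}]
Let $r_1,\dots,r_{n-2}$ be the given isometries and $p$ their common fixed point.
Let $\Sigma_j$ be the component through $p$ of the common fixed set of
$r_1,\dots,r_j$. It has dimension $n-j$, and the chain
$\Sigma_0\supset\dots\supset\Sigma_{n-2}$ has
\[ w=\bigl((n-1)+(n-2)+\dots+2\bigr)+2=\frac{n^2-n+2}{2}. \]
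If $M$ is closed, both assertions follow from Theorem \ref{thm:main}.

Suppose that $M$ has cusps. Since $\vol(M)\gg1$, we may assume that
$L=\sys(M)\ge9$. The $r_i$ commute, because their differentials at $p$ do. Hence
$r_{j+1}$ restricts to an isometry of $\Sigma_j$, and $\Sigma_{j+1}$ is a
component of codimension one of the fixed set of this restriction. Every closed
geodesic of $\Sigma_j$ has length at least $L$. Applying Proposition
\ref{prop:cusps} for $j=0,\dots,n-3$ in turn, we find that each $\Sigma_{j+1}$
has finite volume and that
\[ \vol(\Sigma_j)\gg e^{(n-j-1)L/4}\vol(\Sigma_{j+1}). \]
Let $S$ be $\Sigma_{n-2}$ if this surface is orientable, and its orientation
cover otherwise. Then $\sys(S)\ge L\ge9$. By Theorem \ref{thm:surfaces}, $S$ has
genus at least $e^{(L-8)/2}$, and the Gauss--Bonnet formula gives
$\vol(\Sigma_{n-2})\gg e^{L/2}$. Multiplying as before, we obtain
$\vol(M)\gg e^{wL/4}$.
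\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hybrids}]
Take a sequence $\beta_i\to\infty$ as in Proposition \ref{prop:pairs}, and let
$W_i$ be the corresponding glued space. The geodesics of Proposition
\ref{prop:many} avoid the cut, so they are distinct closed geodesics of $W_i$.
Let $N_i$ be a component containing at least half of them. By Proposition
\ref{prop:hybrid}, $N_i$ is non-arithmetic, has $n-1$ perpendicular mirrors, and
has no shorter closed geodesic. Thus
\begin{equation}\label{eq:final}
\sys(N_i)=4\arccosh\beta_i
\quad\text{and}\quad
\K(N_i)\gg\frac{\beta_i^{D+n-2}}{\log\beta_i}.
\end{equation}

If $P_1$ is disconnected, its two components are exchanged by $r_n$. So in every
case
\[ \tfrac12\vol(M_1)\le\vol(N_i)\le\vol(M_1)+\vol(M_{17}), \]
and \eqref{eq:volume} gives $\vol(N_i)\asymp\beta_i^D$. The theorem follows from
\eqref{eq:final}, since
\[ \frac{D+n-2}{D}=1+\frac{2(n-2)}{n(n+1)}.\qedhere \]
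\end{proof}

\begin{corollary}[of the proof]\label{cor:final}
The non-arithmetic manifolds $N_i$ satisfy
\[ \sys(N_i)=\frac{8}{n(n+1)}\log\vol(N_i)+O(1). \]
\end{corollary}

\begin{proof}
By \eqref{eq:final} we have $\sys(N_i)=4\log\beta_i+O(1)$, while
$\log\vol(N_i)=D\log\beta_i+O(1)$.
\end{proof}

\end{document}
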